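\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conventions}[theorem]{Conventions}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
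\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Jac}{Jac}

\title{The restricted Hitchin map of principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple algebraic group and $P$ a $G$-bundle on a non-hyperelliptic curve. The restricted Hitchin map $h_P$ sends a Higgs field on $P$ to its invariant polynomials. We show that $P$ has a smooth cameral curve unless all its Higgs fields preserve one parabolic reduction. In genus at least $4$ we determine all $P$, stable or not, for which $h_P$ is dominant. In particular, $h_P$ is then dominant for every stable $P$ if $G$ is simply connected and not of type $A$.
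\end{abstract}

\section{Introduction}

Fix a smooth projective curve $C$ of genus $g\geq 2$ over $\CC$ and a connected algebraic group $G$ with simple Lie algebra $\fg$. For a $G$-bundle $P$ with adjoint bundle $\fg_P$, the space of Higgs fields is
\[
\cE=H^0(C,\fg_P\otimes K_C).
\]
The basic invariant polynomials of $\fg$, of degrees $d_i$, define the \emph{restricted Hitchin map}
\[
h_P:\cE\to\cB=\bigoplus_i H^0(C,K_C^{d_i}).
\]
By Riemann--Roch, $\dim\cE-\dim\operatorname{Aut}(P)=\dim\cB$.

\begin{question}\label{question}
For which $P$ is $h_P$ dominant? Is stability enough?
\end{question}

Dominance means that $P$ occurs in the general fiber of the Hitchin fibration. For vector bundles it says that the bundle is the direct image of a line bundle on a general spectral curve \cite{bnr}. It holds when $P$ has no nonzero nilpotent Higgs field, because $h_P$ is then finite; see \cite{pp} for the converse of the last implication for stable vector bundles.

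Nollau \cite{nollau} raised Question \ref{question} for stable vector bundles of rank $2$. He proved dominance for the general bundle in each component of the wobbly divisor. He also proved that every stable bundle of rank $2$ on a non-hyperelliptic curve has a smooth spectral curve, building on \cite[\S 3]{hitchin}. In higher rank, smooth spectral curves exist when the twisted endomorphism bundle is globally generated \cite[Lemma 4.1]{nikolaev}. Here we treat all groups and assume neither genericity nor global generation. There is one evident obstruction.

\begin{definition}
A reduction of $P$ to a proper parabolic subgroup, with adjoint bundle $\fp\subset\fg_P$, is \emph{invariant} if every Higgs field on $P$ is a section of $\fp\otimes K_C$.
\end{definition}

For general $G$ the role of the spectral curve is played by the cameral curve. In section \ref{section:smooth} we show that nothing else prevents its smoothness.

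\begin{mainthm}\label{thm:A}
Let $C$ be non-hyperelliptic. A $G$-bundle $P$ carries a Higgs field with smooth cameral curve if and only if it has no invariant reduction.
\end{mainthm}

For dominance there is a second obstruction, which occurs only in type $A$.

\begin{definition}
We call $P$ \emph{bielliptic} if there are a double cover $p:C\to C'$ of an elliptic curve and a stable vector bundle $V'$ on $C'$ such that $\fg_P\cong p^*\sEnd_0(V')$ as bundles of Lie algebras.
\end{definition}

The following classification is proved in section \ref{section:dominant}.

\begin{mainthm}\label{thm:B}
Let $C$ be non-hyperelliptic of genus $g\geq4$ and let $P$ be any $G$-bundle. Then $h_P$ is dominant if and only if $P$ has no invariant reduction and is not bielliptic.
\end{mainthm}

For example, $h_P$ is dominant for the trivial bundle. This fails for every $G$ on hyperelliptic curves of genus at least $3$, because $\operatorname{Sym}^2H^0(K_C)\to H^0(K_C^2)$ is not onto (an observation of Sawin, recorded in \cite{nollau}). So hyperelliptic curves must be excluded.

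In section \ref{section:stable} we study when a stable bundle can have an invariant reduction. The answer again separates type $A$ from the other types.

\begin{mainthm}\label{thm:C}
Let $C$ be non-hyperelliptic of genus $g\geq 4$.
\begin{itemize}
\item[(i)] Assume that $G$ is not of type $A$, and that it is simply connected, special orthogonal or exceptional. Then $h_P$ is dominant for every stable $G$-bundle $P$.
\item[(ii)] For $G=\operatorname{PGL}_n$, the map $h_P$ is dominant for every stable $P$ if and only if $n\leq g$ and $C$ is not bielliptic.
\end{itemize}
\end{mainthm}

Part (i) imposes no bound on the rank of $G$. Two cases are not settled here. We do not prove Theorems \ref{thm:B} and \ref{thm:C} in genus $3$. Also, we do not rule out invariant reductions in all ranks for stable bundles of type $C$ or $D$ whose bilinear form takes values in a line bundle of odd degree, although Theorem \ref{thm:B} applies to them.

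The proofs rest on the fact that the values of the Higgs fields at a point form a coisotropic subspace of $\fg$. Such subspaces are analyzed in section \ref{section:coisotropic}. If $h_P$ is not dominant, the Jacobian of the generic cameral curve has an unexpected endomorphism. We control it through divisors on the square of the universal curve, following the method of Ciliberto and van der Geer \cite{cvdg} for hyperplane sections of a surface.

\section{Preliminaries}

\begin{conventions}
We write $K=K_C$. The Killing form is $\langle\,,\rangle$, the Weyl group is $W$, and $\disc$ is the invariant polynomial that restricts to the product of all roots on a Cartan subalgebra $\ft=\Lie T$. We identify $\ft$ with $\ft^*$. The form is positive definite on the real span of the roots. The nilradical of a Borel subalgebra $\fb$ is $\fn$. A subspace $F$ is \emph{coisotropic} if $F^\perp\subset F$. The \emph{slopes} of a vector bundle are those of its Harder--Narasimhan factors.
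\end{conventions}

Let $D$ be a reduced effective divisor and choose local coordinates at its points. Inside $\bigoplus_{q\in D}\fg_{P,q}$, let $F_D$ be the space of values of Higgs fields, and let $R_D$ be the space of residues of sections of $\fg_P(D)$. The evaluation map on $\cE$ is Serre dual to the coboundary $\fg_P(D)|_D\to H^1(\fg_P)$. Hence
\begin{equation}\label{eq:duality}
R_D=F_D^\perp .
\end{equation}
For one point and rank $2$ this is \cite[Lemma 3.1]{nollau}.

\begin{lemma}\label{lemma:basic}
Let $F$ be a coisotropic subspace of a semisimple Lie algebra and let $R=F^\perp$.
\begin{itemize}
\item[(i)] For every parabolic $\fp$, the image of $F\cap\fp$ in the Levi quotient is coisotropic. In particular, $F\cap\fb$ contains regular semisimple elements for every Borel subalgebra $\fb$.
\item[(ii)] For general $\fb$ we have $R\cap\fn=0$.
\item[(iii)] At most one parabolic of each conjugacy class contains $F$.
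\end{itemize}
\end{lemma}

\begin{proof}
(i) The annihilator of the image is the image of $R\cap\fp$, which is isotropic. Roots are not isotropic, so no root vanishes on $F\cap\fb$.

(ii) By Borel's fixed point theorem, the orbit closure of $R$ in the Grassmannian contains a $\fb$-stable isotropic subspace $R_0$. If $R_0$ contained a negative root vector, it would contain the opposite root vector too. So $R_0\subset\fb$, and $R_0$ meets the opposite nilradical trivially. This is an open condition.

(iii) Two such parabolics share a Cartan subalgebra, and are defined there by conjugate real elements $\lambda,\lambda'$. Both nilradicals lie in $R$, so no root is positive on $\lambda$ and negative on $\lambda'$. Thus $\lambda$ and $\lambda'$ lie in one closed chamber, and $\lambda=\lambda'$.
\end{proof}

\begin{definition}
A subspace $F\subset\fg$ is \emph{admissible} if it lies in no proper parabolic subalgebra and $R=F^\perp$ satisfies $\langle R,R\rangle=\langle[R,R],R\rangle=0$.
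\end{definition}

The next two statements are proved in section \ref{section:coisotropic}.

\begin{proposition}\label{prop:one}
Let $F\subset\fg$ be admissible. Then $\disc|_F$ is reduced, and $F^\perp\cap\fn=0$ for every Borel subalgebra containing a general element of $F$.
\end{proposition}

\begin{proposition}\label{prop:two}
Let $F\subset\fg\oplus\fg$ be coisotropic, with admissible image in each factor. Suppose that a general element of $F$ lies in a Borel subalgebra with $F^\perp\cap\fn\neq0$. Then $F$ is the graph of a linear automorphism of $\fg$.
\end{proposition}

\subsection{Cameral curves}\label{subsection:cameral}

A point $b\in\cB$ is a section of $(\ft\otimes K)/W$. Its preimage in $\ft\otimes K$ is the cameral curve $\pi:X\to C$. It carries a tautological $\ft$-valued $1$-form $\tau$. We use the following facts from \cite{dg} and \cite[\S\S 2, 4]{ngo}.

The curve $X$ is connected. It is smooth if and only if $\disc(b)$ has simple zeros, which is true for general $b$. Assume this, and let $(P,\phi)$ be a Higgs bundle over $b$. Then $\phi$ is everywhere regular, and $X$ is the scheme of pairs $(q,\fb)$ with $\phi(q)\in\fb\subset\fg_{P,q}$. The resulting Borel reduction of $\pi^*P$ induces a $T$-bundle $M_\phi$ on $X$.

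The centralizer of $\phi$ is a commutative group scheme $J_b$ on $C$ that depends only on $b$. It is open in $\pi_*(T\times X)^W$. The group of classes of $J_b$-torsors acts simply transitively on the classes of Higgs bundles over $b$, and a torsor changes $M_\phi$ by the induced $T$-bundle. The identity component of this group is an abelian variety with Lie algebra
\[
H^1(C,\Lie J_b)=(H^1(X,\OO_X)\otimes\ft)^W.
\]
Finally, the gradients of the basic invariants identify $\Lie J_b$ with $\bigoplus_i K^{1-d_i}$. Hence $H^1(\Lie J_b)=\cB^*$, and $d_\phi h_P$ is Serre dual to the natural map
\begin{equation}\label{eq:alpha}
\iota_\phi:H^1(\Lie J_b)\to H^1(\fg_P).
\end{equation}

\section{Higgs bundles with smooth cameral curves}\label{section:smooth}

This section proves Theorem \ref{thm:A}. From now on $C$ is non-hyperelliptic.

\begin{lemma}\label{lemma:values}
The space $F_q$ is coisotropic for every $q\in C$. If $P$ has no invariant reduction, then $F_q$ is admissible for all but finitely many $q$.
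\end{lemma}

\begin{proof}
Take $\rho_1,\rho_2,\rho_3\in H^0(\fg_P(q))$. The function $\langle\rho_1,\rho_2\rangle\in H^0(\OO(2q))$ is constant, so $R_q$ is isotropic. Since $g\geq3$, we have $h^0(\OO(3q))=1$ for almost all $q$. For these points $\langle[\rho_1,\rho_2],\rho_3\rangle$ is constant, so $\langle[R_q,R_q],R_q\rangle=0$.

The parabolics of a given type that contain $F_q$ form, as $q$ varies, a closed subset of a partial flag bundle of $P$. By Lemma \ref{lemma:basic} (iii) this set has at most one point over each $q$. If it is infinite, it contains a section, which is an invariant reduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $P$ has no invariant reduction. Consider the zero scheme of $\disc\phi(q)$ in $\cE\times C$. It contains no fiber $\cE\times\{q\}$ by Lemma \ref{lemma:basic} (i). Its general fiber over $C$ is reduced by Proposition \ref{prop:one}. So it is a reduced divisor, and its general fiber over $\cE$ is reduced as well. Thus $\disc\phi$ has simple zeros for general $\phi$.

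Conversely, a smooth cameral curve is irreducible. If $\phi$ were a section of $\fp\otimes K$, the Borel subalgebras inside $\fp$ would form a nonempty proper union of its components.
\end{proof}

\section{Dominance of the restricted Hitchin map}\label{section:dominant}

We now prove Theorem \ref{thm:B}. In the next three lemmas we assume that $g\geq4$, that $P$ has no invariant reduction, and that the closure $Z$ of $h_P(\cE)$ is not all of $\cB$. By Theorem \ref{thm:A} and generic smoothness, $Z$ has a smooth dense open subset over which $h_P$ and the cameral curves are smooth. Let $\cE^\circ\subset\cE$ be its preimage and $\cX\to\cE^\circ$ the family of cameral curves.

For a fiber $X$, let $\Jac(X)_\ft$ be the isotypic abelian subvariety of $\Jac(X)$ for the representation $\ft$ of $W$. The first lemma is an instance of a standard property of Lagrangian subvarieties in an integrable system.

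\begin{lemma}\label{lemma:abelian}
For the generic fiber $X$ there is a nonzero abelian subvariety $A\subset\Jac(X)_\ft$, defined over $\CC(\cE)$, on which all components of $\tau$ vanish.
\end{lemma}

\begin{proof}
Take $\phi\in\cE^\circ$ and $b=h_P(\phi)$. Let $S$ be the connected component of $h_P^{-1}(b)$ through $\phi$. By (\ref{eq:alpha}), the kernel of $\iota_{\phi'}$ is the conormal space $\mathfrak a$ of $Z$ at $b$ for every $\phi'\in S$. The underlying bundle is constant along $S$, so the image of $S$ in the Hitchin fiber is tangent to $\mathfrak a$. The map from $S$ to this image identifies exactly the Higgs fields that are conjugate under $\operatorname{Aut}(P)$. So the image has dimension at least
\[
\dim\cE-\dim Z-h^0(\fg_P)=\dim\mathfrak a>0.
\]
Its closure is therefore invariant under $\exp\mathfrak a$, and is a translate of an abelian subvariety with Lie algebra $\mathfrak a$.

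Fix a nontrivial character $\chi$ of $T$, and let $A$ be the closure of
\[
\{\chi(M_{\phi'})\otimes\chi(M_\phi)^{-1}\mid\phi'\in S\}.
\]
This is an abelian subvariety of $\Jac(X)_\ft$ with Lie algebra $\chi(\mathfrak a)$. It is nonzero because $\ft$ is irreducible. For $a\in\mathfrak a$, the Serre pairing of $\lambda(a)$ with $\lambda'(\tau)$ is a $W$-invariant bilinear form in $\lambda,\lambda'\in\ft^*$. Its trace is a multiple of the pairing of $\iota_\phi(a)=0$ with $\phi$. By Schur's lemma the form is zero, so the components of $\tau$ vanish on $A$.

The construction makes sense at the generic point of $\cE$. There $S$ is smooth, connected and has the rational point $\phi$, so it is geometrically irreducible.
\end{proof}

Let $Y\to C$ be the flag bundle of $P$, so that $\cX\subset\cE^\circ\times Y$. Over the open set of $Y$ where $R_q\cap\fn=0$, the pairs $(\phi,\fb)$ with $\phi(q)\in\fb$ form a vector bundle. It meets $\cX$ by Proposition \ref{prop:one}, so $\cX\to Y$ is dominant. We write points of $\cX\times_{\cE^\circ}\cX$ as $(\phi,q,\fb,q',\fb')$.

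\begin{lemma}\label{lemma:divisor}
There is a prime divisor $\cD\subset\cX\times_{\cE^\circ}\cX$, dominating both factors, at whose general point $q\neq q'$ and $R_{q+q'}$ contains a pair $(x,x')\in\fn\oplus\fn'$ with $x\neq0$ and $x'\neq0$.
\end{lemma}

\begin{proof}
By Poincar\'e reducibility over $\CC(\cE)$, the generic Jacobian has an endomorphism $\theta$ with image $A$ that acts on $A$ as a nonzero integer. After passing to a multiple, $\theta$ is induced by a divisor on the smooth variety $\cX\times_{\cE^\circ}\cX$.

Let $\Omega\subset Y\times Y$ be the set where $q\neq q'$ and $R_{q+q'}\cap(\fn\oplus\fn')=0$. By (\ref{eq:duality}) the second condition says that $\cE$ surjects onto $\fg_{P,q}/\fb\oplus\fg_{P,q'}/\fb'$. So $\Omega$ is open, and the part of $\cX\times_{\cE^\circ}\cX$ over $\Omega$ is open in a vector bundle on $\Omega$. Hence every divisor class is the sum of a class from $Y\times Y$ and a combination of prime divisors lying over the complement of $\Omega$.

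Up to finite index, the Picard group of $Y\times Y$ is generated by classes from the two factors and from $C\times C$. All of these act as zero on $\Jac(X)_\ft$. So do the prime divisors that fail to dominate one of the factors $\cX$. The remaining prime divisors on which $q=q'$ are the graphs of the elements of $W$.

Suppose there are no others over the complement of $\Omega$. Then a multiple of $\theta$ acts on $\Jac(X)_\ft$ as an element $\gamma$ of the group ring of $W$. Its image lies in $A$, so $\gamma^*$ kills the components of $\tau$. These span a copy of $\ft^*$. Hence $\gamma$ is zero on $\Jac(X)_\ft$, which is absurd because it is nonzero on $A$.

This gives $\cD$ and a nonzero pair $(x,x')$. Both $(q,\fb)$ and $(q',\fb')$ are general points of $Y$, so $R_q\cap\fn=R_{q'}\cap\fn'=0$. Thus neither $x$ nor $x'$ is zero.
\end{proof}

\begin{lemma}\label{lemma:curve}
The image of $\cD$ in $C\times C$ is a curve. For a general point $(q,q')$ of it, $F_{q+q'}$ is the graph of a linear isomorphism $\fg_{P,q}\to\fg_{P,q'}$.
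\end{lemma}

\begin{proof}
Suppose that $\cD$ dominates $C\times C$, and fix a general $q$. Let $R^+$ be the span of the residues at $q$ of sections of $\fg_P(q+q')$, where $q'\neq q$ runs over the open set on which $h^0(\fg_P(q+q'))$ is minimal. Since $g\geq4$, we have $h^0(\OO(2q+q_1+q_2))=1$ for general $q_1,q_2$. Pairing two sections shows that their residues at $q$ are orthogonal, and by continuity $R^+$ is isotropic. But $R^+$ meets the general $\fn$ by Lemma \ref{lemma:divisor}. This contradicts Lemma \ref{lemma:basic} (ii).

So the image is a curve, and it dominates both factors. The fiber of $\cD$ over a general point $(q,q')$ of it dominates both flag varieties $Y_q$ and $Y_{q'}$. By Lemma \ref{lemma:basic} (ii), neither projection of $R_{q+q'}$ is isotropic.

Clifford's theorem gives $h^0(\OO(2q+2q'))\leq2$. Hence some $\omega\in H^0(K(-q-q'))$ has first derivatives $(c,c')\neq(0,0)$ at $q,q'$. For sections $\rho_1,\rho_2$ of $\fg_P(q+q')$ with residues $(x_i,x_i')$, the residue theorem for $\langle\rho_1,\rho_2\rangle\omega$ reads
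\[
c\langle x_1,x_2\rangle+c'\langle x_1',x_2'\rangle=0 .
\]
Therefore $c$ and $c'$ are both nonzero, and after rescaling the local coordinates $c=c'=1$. Now $F_{q+q'}$ is coisotropic, and its projections $F_q,F_{q'}$ are admissible. The fiber of $\cD$ over $(q,q')$ has dimension $\dim\cE$ and is finite over $\cE^\circ$, so it dominates $\cE$. Thus Proposition \ref{prop:two} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
An invariant reduction prevents dominance by Theorem \ref{thm:A}. Next let $P$ be bielliptic, and write $p_*\OO_C=\OO\oplus\delta^{-1}$. Then $K=p^*\delta$ and $\deg\delta=g-1$. Since $H^0(\sEnd_0V')=0$, the projection formula shows that every Higgs field is pulled back from $\sEnd_0(V')\otimes\delta$. So $\langle\phi,\phi\rangle$ lies in $H^0(C',\delta^2)$, which has dimension $2g-2<3g-3$. Hence $h_P$ is not dominant.

Now assume that $P$ has no invariant reduction and that $h_P$ is not dominant. We show that $P$ is bielliptic. Put $m=\dim\fg$ and take $(q,q')$ as in Lemma \ref{lemma:curve}. A Higgs field vanishes at $q$ if and only if it vanishes at $q'$. Holomorphic $1$-forms separate $q$ from $q'$, so $H^0(\fg_P)=0$ and $\dim\cE=m(g-1)$.

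The subsheaf $\cG\subset\fg_P\otimes K$ generated by $\cE$ has rank $m$. The induced map from $C$ to a Grassmannian is nonconstant, because $\dim\cE>m$, and it identifies $q$ with $q'$. Let $p:C\to C'$ be the map to the normalization of its image. Let $d\geq2$ be its degree and $g'$ the genus of $C'$. Then $\cG=p^*\cG'$ with
\[
H^0(\cG')=H^0(\cG)=\cE .
\]
As $\OO$ is a direct summand of $p_*\OO$, we get $H^0(\cG'\otimes(p_*\OO/\OO))=0$. Riemann--Roch, applied to subbundles of $\cG'$, gives
\begin{equation}\label{eq:slope}
\mu_{\max}(\cG')\leq\frac{g-g'}{d-1}.
\end{equation}

\emph{Case: $g'=0$.} Here $d\geq3$, and $\cG'$ is a sum of line bundles of nonnegative degrees with average $g-2$. So (\ref{eq:slope}) forces $g=4$, $d=3$ and $\cG'=\OO(2)^{\oplus m}$. Comparing degrees gives $\cG=\fg_P\otimes K$. Thus $\fg_P=N^{\oplus m}$ for a line bundle $N$ of degree $0$. The bracket yields a nonzero map $N^2\to N$, so $N$ is trivial. This contradicts $H^0(\fg_P)=0$.

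\emph{Case: $g'\geq1$.} If $\mu_{\max}(\cG')\leq g-2$, only finitely many line bundles of degree $g-2$ map nontrivially to $\cG'$. Then no nonzero section vanishes on a general effective divisor of that degree, and $h^0(\cG')\leq m(g-2)$, which is false. So (\ref{eq:slope}) forces $g'=1$ and $d=2$.

All slopes of $\cG'$ are now at most $g-1$, and $h^0(\cG')=m(g-1)$. Hence $\cG'$ is semistable of slope $g-1$, and $\cG=\fg_P\otimes K$ by degree. With $\delta$ as above, $\fg_P=p^*\cA$, where $\cA=\cG'\otimes\delta^{-1}$ is semistable of degree $0$. The bracket descends to $\cA$ because $\Hom(\cA\otimes\cA,\cA\otimes\delta^{-1})=0$.

By \cite{atiyah} we have $\cA=\bigoplus_\eta\cA_\eta$, where $\cA_\eta$ is an iterated extension of copies of $\eta\in\operatorname{Pic}^0(C')$. This is a grading of Lie algebras, and $\cA_{\OO}=0$ since $H^0(\cA)=0$. Consider the group generated by the $\eta$ that occur. Its character group is a commutative subgroup of $\operatorname{Aut}(\fg)$ with no nonzero fixed vector. It fixes its own Lie algebra, so it is finite. Being dual to a finite subgroup of an elliptic curve, it has two generators.

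A simple Lie algebra with two commuting automorphisms of finite order and no common nonzero fixed vector is isomorphic to $\fsl_n$ \cite[\S5]{bd}. The form $\cA$ of $\fsl_n$ is inner, because its pullback is inner and $p$ is surjective on fundamental groups. By Tsen's theorem $\cA\cong\sEnd_0(V')$ for a vector bundle $V'$. This bundle is simple, hence stable, as $C'$ is elliptic.
\end{proof}

\section{Invariant reductions of stable bundles}\label{section:stable}

We deduce Theorem \ref{thm:C} from Theorem \ref{thm:B} by dimension counts. Recall that a stable $P$ has semistable adjoint bundle, and that $\deg\fp<0$ for every reduction to a proper parabolic \cite{ramanathan}. We will often use the bound
\begin{equation}\label{eq:h0}
h^0(N)\leq\deg N+\rk N .
\end{equation}
It holds for globally generated $N$, which contains a trivial subsheaf of full rank. Passing to the subsheaf generated by sections, it holds whenever all slopes of $N$ are nonnegative.

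\begin{lemma}\label{lemma:rigid}
Let $\fp$ be an invariant reduction, with nilradical $\fu$ and Levi quotient $\fl$. Then the coboundary $H^0(\fl)\to H^1(\fu)$ is surjective.
\end{lemma}

\begin{proof}
We have $\fu_q\subset R_q$ for all $q$. Let $\rho\in H^0(\fg_P(q))$ and $\rho'\in H^0(\fg_P(q'))$ have residues $x\in\fu_q$ and $x'\in\fu_{q'}$, where $q\ne q'$. The function $\langle\rho,\rho'\rangle$ is constant, so $\rho(q')\perp x'$. Varying $q'$ and $x'$, we see that $\rho$ is a section of $\fp(q)$. It induces a regular section of $\fl$, whose coboundary is the class of the simple pole $x$ up to sign. By Serre duality such classes span $H^1(\fu)$.
\end{proof}

The next estimate is in the spirit of the rank bounds of Landesman and Litt \cite{ll} for bundles that are not generically globally generated.

\begin{lemma}\label{lemma:rank}
If moreover $P$ is stable, then $(g+1)\rk\fu<\dim\fg$.
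\end{lemma}

\begin{proof}
Let $N\subset\fl$ be generated by the global sections, and let $\tilde N\subset\fp$ be its preimage. Lemma \ref{lemma:rigid}, Riemann--Roch and (\ref{eq:h0}) give
\[
(g-1)\rk\fu\leq\deg\tilde N+\rk N .
\]
We have $\deg\tilde N\leq0$. If $N$ has full rank, then $\deg\tilde N\leq\deg\fp<0$. In either case the right side is less than $\rk\fl=\dim\fg-2\rk\fu$.
\end{proof}

For classical groups of large rank this gives no information, and a finer count is needed.

\begin{proposition}\label{prop:classical}
Let $g\geq4$. Let $V$ be a vector bundle with a nondegenerate $\OO_C$-valued symmetric or alternating form, whose nonzero isotropic subbundles have negative degree. Suppose that all skew Higgs fields preserve an isotropic subbundle $U\neq0$. Then the form is symmetric and $\rk V=2\rk U\leq6$.
\end{proposition}

\begin{proof}
Put $E=U^\perp/U$ and $Q=V/U^\perp$. The slopes of $Q\cong U^*$ are positive. Let $u$ and $d$ be its rank and degree, and let $\xi\in\Ext^1(Q,E)$ be the class of $V/U$. Write $\End E=\End^+E\oplus\End^-E$ for the decomposition into self-adjoint and skew parts. Set $\sigma=-1$ in the symmetric case and $\sigma=1$ in the alternating case. For a bundle $N$ define
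\[
t(N)=-\chi(Q^*\otimes N)=\bigl((g-1)u+d\bigr)\rk N-u\deg N .
\]
The proof of Lemma \ref{lemma:rigid} applies with the trace form. Here $H^0(\fl)=\End Q\oplus\End^-E$, and $\fu$ is an extension of $Q^*\otimes E$ by $\Lambda^2U$ or $\operatorname{Sym}^2U$. We obtain
\begin{gather}
\Ext^1(Q,E)=\xi\cdot\End Q+\End^-E\cdot\xi,\label{eq:onto}\\
t(E)+(g-1)\tfrac{u(u+\sigma)}2+(u+\sigma)d\leq\dim\End Q+\dim\End^-E.\label{eq:count}
\end{gather}
Applying (\ref{eq:h0}) to maps between Harder--Narasimhan factors gives
\begin{equation}\label{eq:end}
\dim\End Q\leq u^2+(u-1)d,
\end{equation}
and likewise for any bundle with positive slopes.

\emph{Step 1: reduction to the case that $V/U$ has positive slopes.}
For a subbundle $N\subset V$ we have $\deg N=\deg N^\perp$. Comparing $N\oplus N^\perp$ with the intersection and the sum gives $\deg N\leq\deg(N\cap N^\perp)$. So $V$ is semistable, and each subbundle of degree $0$ is an orthogonal direct summand.

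Let $V''$ be the largest subbundle of degree $0$ in $U^\perp$, and let $V'=(V'')^\perp$. The pair $(V',U)$ satisfies the hypotheses, and $V'/U\cong(U^\perp\cap V')^*$ has positive slopes. If the proposition holds for $V'$, then $E=V''$ and $\xi=0$. Now (\ref{eq:onto}) and Riemann--Roch force $V''=0$.

So assume that $V/U$ has positive slopes. If all slopes of $N$ are at most $0$, then $\Hom(V/U,N)=0$, so $\Hom(E,N)$ injects into $\Ext^1(Q,N)$. Thus
\begin{equation}\label{eq:free}
\dim\Hom(E,N)\leq t(N).
\end{equation}

\emph{Step 2: the positive part of $E$ has small rank.}
Let $E_+\subset E$ be the part of the Harder--Narasimhan filtration with positive slopes, of rank $k$ and degree $e$. It is isotropic, and so is its preimage in $V$. Hence $e<d$. We claim that $k\leq u$.

Let $N\subset E_+$ be a step of the filtration, of rank $r$ and degree $s$, and let $r'$ be the rank of the previous step. A semistable factor of rank $r_i$ and degree $s_i>0$ has at most $\min(r_i,s_i)$ stable factors, so its endomorphism algebra has dimension at most $r_is_i$. Bounding the maps between different factors by (\ref{eq:h0}), we get $\dim\End N\leq rs+rr'$.

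Every endomorphism of $E$ descends to the quotient $N^*$. So (\ref{eq:onto}) implies $t(N^*)\leq\dim\End Q+\dim\End N$. With (\ref{eq:end}) this becomes
\[
r\bigl((g-1)u-r'+d-s\bigr)\leq u(u+d-s).
\]
If $r'\leq u$, it follows that $r\leq u$. Induction proves the claim.

\emph{Step 3: $E$ is semistable and the form is symmetric.}
Let $E_0=E_+^\perp/E_+$, which is semistable of degree $0$. A skew endomorphism with image in $E_+$ is a section of $\Lambda^2E_+$ or $\operatorname{Sym}^2E_+$. The bundle $E/E_+$ is an extension of $E_+^*$ by $E_0$, and $\Hom(E,E_+^*)=\End E_+^*$. So (\ref{eq:h0}), (\ref{eq:end}) and (\ref{eq:free}) give
\[
\dim\End^-E\leq(k+\sigma)\bigl(e+\tfrac k2\bigr)+t(E_0)+k^2+ke .
\]
Also $t(E)=t(E_0)+2k((g-1)u+d)$. Substitute these and (\ref{eq:end}) into (\ref{eq:count}). Using $e<d$, $k\leq u$ and $g\geq4$, we find
\[
4ku+\tfrac32u(u+\sigma)\leq u^2 .
\]
Hence $\sigma=-1$, $k=0$ and $u\leq3$.

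\emph{Step 4: $E=0$.}
Suppose not. Inequalities (\ref{eq:count}) and (\ref{eq:end}) give
\[
\bigl(t(E)-\dim\End E\bigr)+\dim\End^+E\leq u^2-\tfrac32u(u-1)\leq1 .
\]
So $\End^+E=\CC$, and equality holds in (\ref{eq:free}) for $N=E$. Since $t$ is additive and $\dim\Hom(E,-)$ is subadditive, equality holds for every stable factor $S$ of $E$. As $S^*$ is a factor too, both $\Hom(E,S)$ and $\Hom(E,S^*)$ have dimension at least $g$.

It follows that $\rk E\geq g\rk S$ and that there is a surjection $(f,f'):E\to S\oplus S^*$. The self-adjoint endomorphism $f^*f'+f'^*f$ has rank $2\rk S$, strictly between $0$ and $\rk E$. This contradicts $\End^+E=\CC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(i) By Theorem \ref{thm:B} it suffices to exclude invariant reductions. For the symplectic, special orthogonal and spin groups not of type $A$, this is Proposition \ref{prop:classical}. For $G_2,F_4,E_6,E_7,E_8$, the smallest nilradicals of proper parabolics have dimensions $5,15,16,27,57$, while $\dim\fg=14,52,78,133,248$. In each case $5\rk\fu>\dim\fg$, so Lemma \ref{lemma:rank} applies.

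(ii) Here $\rk\fu\geq n-1$, so Lemma \ref{lemma:rank} excludes invariant reductions for $n\leq g$. With Theorem \ref{thm:B} this proves sufficiency.

If $p:C\to C'$ is a bielliptic cover, take a stable bundle $V'$ on $C'$ of rank $n$ and degree $1$. Then $p^*V'$ is polystable, and it is simple by the projection formula. So it defines a stable bielliptic bundle.

For $n>g$ we use bundles that appear in \cite{bgn}. Let $L$ be a line bundle of degree $n-g$, so that $h^1(L^{-1})=n-1$. Form the universal extension
\[
0\to\OO^{\oplus(n-1)}\to V\to L\to0 .
\]
Its slope lies strictly between $0$ and $1$, and $H^0(V^*)=0$. Subbundles of $\OO^{\oplus(n-1)}$ have degree at most $0$. The quotient $N$ of $V$ by any other proper subbundle contains a trivial subsheaf of full rank. So $0=h^0(N^*)\geq\rk N-\deg N$, and $N$ has slope at least $1$. Hence $V$ is stable.

The coboundary $H^0(L\otimes K)\to H^1(K)^{\oplus(n-1)}$ is bijective, so $H^0(V\otimes K)=H^0(K)^{\oplus(n-1)}$. Therefore every Higgs field preserves $\OO^{\oplus(n-1)}$, and $h_P$ is not dominant for the associated $\operatorname{PGL}_n$-bundle.
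\end{proof}

\section{Analysis of coisotropic subspaces}\label{section:coisotropic}

It remains to prove Propositions \ref{prop:one} and \ref{prop:two}. To treat both at once, let $\fg$ be semisimple in the lemmas below. Let $F\subset\fg$ be coisotropic and contained in no proper parabolic subalgebra, and put $R=F^\perp$.

Fix a very general $\phi\in F$. It is regular semisimple by Lemma \ref{lemma:basic} (i). Let $\ft$ be its centralizer, with root vectors $e_\beta$. Let $\Gamma\subset W$ be the monodromy group of the Cartan subalgebras over the regular semisimple locus of $F$.

Each $\phi'$ near $\phi$ is uniquely of the form $\Ad(\exp a)t$, with $a\in\ft^\perp$ small and $t\in\ft$ near $\phi$. We use $\Ad(\exp a)$ to transport root spaces and Borel subalgebras from $\phi$ to $\phi'$. Their intersections with $R$ have locally constant dimension, as $\phi$ is general. The derivative of $a$ at $\phi$ in the direction $\psi$ is
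\begin{equation}\label{eq:derivative}
a_\psi=-\ad_\phi^{-1}(\psi^\perp),
\end{equation}
where $\psi^\perp$ is the component in $\ft^\perp$.

Each $\lambda\in\ft$ defines a germ of a function $f_\lambda(\phi')=\langle\lambda,t\rangle$ on $F$. Its gradient is $\Ad(\exp a)\lambda$ modulo $R$. If $f_\lambda=0$, then $\lambda\in R$ is isotropic. Since $\phi$ is very general, we conclude that
\begin{equation}\label{eq:rational}
\langle\lambda,\phi\rangle\neq0\quad\text{for every nonzero rational }\lambda\in\ft .
\end{equation}

For $\lambda\in\ft$, let $\fm_\lambda$ be the sum of the root spaces with $\beta(\lambda)\neq0$. It carries the invertible operator $J_\lambda=\ad_\lambda\ad_\phi^{-1}$, with eigenvalues $\beta(\lambda)/\beta(\phi)$. If $\lambda$ is rational, (\ref{eq:rational}) shows that the eigenspaces are the planes $\CC e_\beta\oplus\CC e_{-\beta}$. In that case \emph{every isotropic $J_\lambda$-stable subspace is spanned by root vectors}.

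\begin{lemma}\label{lemma:linear}
Suppose that $f_\lambda$ is linear. Then the orthogonal projection $\bar F$ of $F$ to $\fm_\lambda$ equals $R\cap\fm_\lambda$. It is $J_\lambda$-stable and has dimension $\frac12\dim\fm_\lambda$.
\end{lemma}

\begin{proof}
The gradient is constant modulo $R$, so $[a_\psi,\lambda]\in R$ for $\psi\in F$. By (\ref{eq:derivative}) this gives $J_\lambda\bar F\subset R\cap\fm_\lambda\subset\bar F$. Both inclusions are equalities because $J_\lambda$ is invertible. Finally, $R\cap\fm_\lambda$ is the annihilator of $\bar F$ in $\fm_\lambda$.
\end{proof}

\begin{lemma}\label{lemma:noroot}
We have $\ft^\Gamma=0$, and $R$ contains no $e_\beta$. If $\langle[R,R],R\rangle=0$, then $f_\lambda\neq0$ for all $\lambda\neq0$.
\end{lemma}

\begin{proof}
The set $S=\{\beta\mid e_\beta\in R\}$ is $\Gamma$-stable and disjoint from $-S$. For $\beta,\gamma\in S$, differentiate the condition $e_\beta\in R$ in the direction $e_\gamma\in F$. This gives $[e_\gamma,e_\beta]\in R$, so $S$ is closed. A closed set of roots disjoint from its negative lies in a positive system \cite[VI, \S1.7]{bourbaki}. Averaging over $\Gamma$, we find a rational $\lambda\in\ft^\Gamma$ on which all roots of $S$ are positive.

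If $S\neq\emptyset$ or $\ft^\Gamma\neq0$, we may take $\lambda\neq0$. The function $f_\lambda$ continues to a single-valued function on the regular semisimple locus of $F$, bounded by a multiple of the norm. So it is linear. By Lemma \ref{lemma:linear}, $\bar F$ is spanned by root vectors from $S$. Hence $F$ lies in the proper parabolic defined by $\lambda$, a contradiction.

Now assume $[R,R]\subset F$, and suppose that $f_\lambda=0$ with $\lambda\neq0$. Then $\lambda\in R$ and $\bar F\subset R$, so $\ad_\lambda$ preserves $\bar F$. As $J_\lambda$ preserves $\bar F$, so does $\ad_\phi$. The numbers $\beta(\phi)$ are distinct by (\ref{eq:rational}). So the nonzero space $\bar F\subset R$ is spanned by root vectors, which is impossible.
\end{proof}

Consider the incidence scheme
\[
\tilde F=\{(\psi,\fb)\mid\psi\in F\cap\fb\}.
\]
Stratify the flag variety by $\dim(R\cap\fn)$. Over each irreducible component of a stratum, $\tilde F$ is a vector bundle. By Lemma \ref{lemma:basic} (i) its general point is regular semisimple, so it is generically finite onto its image in $F$. Over the nonempty open stratum $R\cap\fn=0$ we get a smooth irreducible open subscheme $\tilde F_0$ of dimension $\dim F$. It dominates $F$.

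The next proof compares Borel subalgebras through minimal parabolics, a device familiar from the study of orbits on flag varieties \cite{rs}.

\begin{lemma}\label{lemma:gallery}
Suppose that $f_\beta$ and $f_\gamma$ are not proportional for any roots $\gamma\neq\pm\beta$. Then $R\cap\fn=0$ for every Borel subalgebra $\fb\supset\ft$.
\end{lemma}

\begin{proof}
The positive roots are pairwise non-proportional as linear forms on $F\cap\fb$. Indeed, if $\beta-c\gamma$ vanishes there, it is isotropic by Lemma \ref{lemma:basic} (i). This leaves two values of $c$, and a general $\phi$ has $\beta(\phi)\neq c\gamma(\phi)$ for both.

For $\psi\in F\cap\fb$ consider the operator $\Theta_\psi=\ad_\phi^{-1}\ad_\psi$ on $\fn$. It preserves $R\cap\fn$. To see this, take $x\in R\cap\fn$ and $\psi'\in F$. Since $\dim(R\cap\fn)$ is locally constant, $[a_{\psi'},x]\in R+\fn$. Pairing with $\psi$ gives
\[
0=\langle[a_{\psi'},x],\psi\rangle=-\langle\psi',\Theta_\psi x\rangle ,
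\]
so $\Theta_\psi x\in R$. On $\fn$ the operator is triangular with eigenvalues $\beta(\psi)/\beta(\phi)$. Hence there is a unique set $S(\fb)$ of positive roots with
\[
\det(\Theta_\psi|_{R\cap\fn})=\prod_{\beta\in S(\fb)}\frac{\beta(\psi)}{\beta(\phi)}\qquad(\psi\in F\cap\fb).
\]

Let $\fb'$ be adjacent to $\fb$ across the wall of a simple root $\alpha$. We claim that
\begin{equation}\label{eq:wall}
S(\fb)\setminus\{\alpha\}=S(\fb')\setminus\{-\alpha\}.
\end{equation}
Put $\fp=\fb+\fb'$ and $\fu=\fn\cap\fn'$. The two sides list the linear factors of $\Delta(\psi)=\det(\Theta_\psi|_{R\cap\fu})$ on $F\cap\fb$ and on $F\cap\fb'$. The image of $F\cap\fp$ in the quotient $\fsl_2$ of $\fp$ is coisotropic and contains the image of $\phi$. So it is one of the two standard Borel subalgebras, or all of $\fsl_2$. In the first situation one of $F\cap\fb$ and $F\cap\fb'$ contains the other, and (\ref{eq:wall}) follows.

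In the second situation $F\cap\fp=F\cap\fb+F\cap\fb'$. So $\Delta$ is a polynomial on $F\cap\fp$, and it divides $\det(\ad_\psi|_\fu)$. The latter is the product of the roots $\beta\perp\alpha$ of $\fu$ and of the quadratic forms
\[
\beta\cdot s_\alpha\beta=\zeta(\psi)^2-c\langle y,y\rangle
\]
for the remaining pairs of roots of $\fu$. Here $\zeta$ is the component of $\beta$ orthogonal to $\alpha$, the constant $c$ is positive, and $y$ is the image of $\psi$ in $\fsl_2$.

Such a form has rank at least $3$, unless $\zeta(\psi)=\langle y_0,y\rangle$ on $F\cap\fp$ for some $y_0\in\fsl_2$ with $\langle y_0,y_0\rangle=c$. In that event $\zeta-y_0$ would be isotropic by Lemma \ref{lemma:basic} (i), whereas its square is $\langle\zeta,\zeta\rangle+c>0$. So all the listed factors are irreducible, and up to a scalar $\Delta$ is a product of some of them. Restricting to $F\cap\fb$ and $F\cap\fb'$ proves (\ref{eq:wall}).

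The chambers on which a given root is positive are connected by galleries. So (\ref{eq:wall}) shows that $S(\fb)$ consists of all $\fb$-positive roots in $S^*=\bigcup_\fb S(\fb)$. Since $\tilde F_0$ dominates $F$, some $\fb_0\supset\ft$ has $S(\fb_0)=\emptyset$. Thus all roots in $S^*$ are negative for $\fb_0$. On the other hand $S^*$ is $\Gamma$-stable, so the sum of its elements lies in $\ft^\Gamma=0$. Hence $S^*$ is empty.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
The second assertion follows from Lemmas \ref{lemma:noroot} and \ref{lemma:gallery}. It says that $\tilde F\setminus\tilde F_0$ does not dominate $F$. We note for later use that therefore $\Gamma=W$.

By the description of the strata, $\tilde F\setminus\tilde F_0$ has dimension at most $\dim F-1$, and its part over $\{\disc=0\}$ has dimension at most $\dim F-2$. The part of $\tilde F_0$ over $\{\disc=0\}$ has dimension at most $\dim F-1$. Let $\psi$ be a general point of a component of $\{\disc|_F=0\}$. Then the fiber of $\tilde F$ over $\psi$ is finite and lies in $\tilde F_0$.

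So $\psi$ is regular, and near this fiber $\tilde F=F\times_{\ft/W}\ft$ is smooth. The stabilizer in $W$ of a point of the fiber fixes a divisor pointwise and acts faithfully on its normal line. It is therefore cyclic. It is also generated by reflections, so it has order $2$. Thus $\tilde F$ is locally given by $z^2=\text{unit}\cdot\disc$, and its smoothness shows that $\disc|_F$ has nonzero differential at $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Write the two factors as $\fg_1,\fg_2$, the images of $F$ as $F_1,F_2$, and $\ft=\ft_1\oplus\ft_2$. The space $F$ lies in no proper parabolic, since its images do not. By Lemma \ref{lemma:gallery}, the $\Gamma$-stable subspace
\[
\ft_0=\{\lambda\in\ft\mid f_\lambda=0\}\subset R
\]
is nonzero. It meets each $\ft_i$ trivially, by Lemma \ref{lemma:noroot} applied to $F_i$. The group $\Gamma$ surjects onto the monodromy group of each $F_i$. That is the full Weyl group of $\fg_i$, which acts irreducibly on $\ft_i$. Hence $\ft_0$ is the graph of an isomorphism $\ft_1\to\ft_2$.

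Choose a regular $\lambda\in\ft_0$ whose first component $\lambda_1$ is rational. By Lemma \ref{lemma:linear}, the subspace $\ft_0\oplus\bar F$ of $R$ has half the dimension of $\fg_1\oplus\fg_2$. Therefore
\[
F=R=\ft_0\oplus\bar F .
\]
Now $F_1^\perp=R\cap\fg_1=\bar F\cap\fg_1$ is isotropic and $J_{\lambda_1}$-stable, so it is spanned by root vectors. It is zero by Lemma \ref{lemma:noroot} applied to $F_1$. The same argument works for the second factor. Thus $F$ has half the total dimension and meets both factors trivially, so it is the graph of an isomorphism.
\end{proof}

\end{document}
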